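\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\hS}{\hat{\Sigma}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Simple poles in higher rank]
{Exact WKB analysis and generalized cluster algebras: simple poles in
higher rank and exchange polynomials of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 34M60}

\begin{abstract}
We study linear systems of any rank $N$ with a large parameter on a compact
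Riemann surface. We compute the Stokes automorphism of the Voros symbols for
a Stokes segment joining a turning point to a simple pole at which all $N$
sheets ramify. If the two sheets of the segment are adjacent at the pole, it
is a generalized cluster mutation of degree $N$, whose exchange polynomial is
the characteristic polynomial of the local monodromy. For $N=2$ this is the
formula of Iwaki and Nakanishi. We also show that every exchange polynomial
of degree at least three occurs.
\end{abstract}

\maketitle

\section{Introduction}

Iwaki and Nakanishi \cite{IN14} showed that the {\em Voros symbols\/} of a
Schr\"odinger equation behave as cluster variables. Their starting point is
the formula of Delabaere, Dillinger, and Pham \cite{DDP93}, by which a
{\em Stokes segment\/} between two turning points multiplies each Voros
symbol by a power of a binomial. In the sequel \cite{IN16} they treated a
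segment between a turning point and a {\em simple pole}. Using Koike's
connection formula \cite{Koi00}, they found that the binomial is replaced by
\begin{equation}\label{eq:IN}
1+(t+t^{-1})e^{V_{\gamma_0}}+e^{2V_{\gamma_0}},
\end{equation}
where $t$ is determined by the exponents at the pole. They identified the
jump with a mutation of degree two in the {\em generalized cluster
algebras\/} of Chekhov and Shapiro \cite{CS14}.

Generalized cluster algebras admit exchange polynomials of every degree, and
it is natural to ask whether exact WKB analysis produces them. The second
order theory has been developed much further, notably by Allegretti
\cite{All19,All20} on Fock--Goncharov coordinates and wall-crossing, and by
Nikolaev \cite{Nik24} on resurgence. Kawai, Koike, and Takei
\cite{KKT10,KKT11} obtained local connection formulas for higher order
operators with simple poles, but there only two sheets ramify at the pole.
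Hollands and Neitzke \cite{HN20} studied a third order equation with totally
ramified poles, assuming Borel summability. We know of no earlier jump
formula for a segment from such a pole to a turning point.

Here we consider systems of any rank $N\ge2$. A simple pole is a point where
all $N$ sheets ramify as in Definition \ref{def:simple}. Let $M$ be the local
monodromy there. A Stokes segment from the pole has an {\em index\/}
$k\in\{1,\dots,N-1\}$, the number of turns around the pole that lead from
one of its sheets to the other. Our results are the following.

(a). If the unique Stokes segment joins a simple pole to a simple turning
point, the Voros symbols jump by powers of the solution $F$ of
\[
\oint_{|u|=1}\log\bigl(F+X_{\gamma_0}u^{-k}\det(1-uM)\bigr)\frac{du}{u}=0,
\]
where $X_{\gamma_0}$ is the Voros symbol of the segment (Theorem
\ref{thm:main}). The Stokes graph may be infinite, recurrent trajectories
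are not excluded, and the lower order terms may have arbitrary singularities
at the pole.

(b). For $k=1$ we have $F=\det(1+X_{\gamma_0}M)$, and the jump is a
generalized cluster mutation of degree $N$ (Theorem \ref{thm:mut}). The case
$k=N-1$ is its mirror image.

(c). For every $N\ge3$ and every choice of the eigenvalues of $M$, there are
systems that satisfy the hypothesis with $k=1$ and have a nontrivial jump
(Theorem \ref{thm:ex}).

Let us state the limits of these results. The jump formula is an identity of
Stokes automorphisms, that is, it holds modulo $e^{-L\eta}$ for every $L$.
We do not estimate the Borel transforms at infinity, whereas the formula of
\cite{IN16} is stated for full Borel sums. We do not know whether the
hypothesis of (a) can hold with $2\le k\le N-2$. We also give no higher rank
analogue of the orbifold triangulations of \cite{IN16}.

We use several ideas from elsewhere. New Stokes curves go back to
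\cite{BNR82}. The description of jumps by abelianization and two-way curves
is due to Gaiotto, Moore, and Neitzke \cite{GMN13}. Solving a flatness
equation along trees of flow lines, order by order in exponentially small
terms, follows Fukaya \cite{Fuk05}; see also \cite{Kuw20} for the filtration
by exponential order in WKB analysis. Characteristic polynomials appear as
exchange polynomials in the algebraic work \cite{GSV18,Fra20}.

In Section 2 we fix the setting and state the jump formula. Sections 3 and 4
contain the geometric and analytic preparations, and Section 5 contains the
proof. Section 6 treats the mutation formula and the examples.

\section{Exact WKB analysis of systems with simple poles}

\subsection{The system and assumptions}

Let $\Sigma$ be a compact Riemann surface, let
$P=P_0\sqcup P_{\rm s}\sqcup P_\infty$ be a finite subset, and let $E$ be a
holomorphic bundle of rank $N$ on $\Sigma\setminus(P_{\rm s}\cup P_\infty)$.
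We consider
\begin{equation}\label{eq:sys}
d\Psi=A\Psi,\qquad A=\eta A_0+A_1+\eta^{-1}A_2+\cdots .
\end{equation}
The sum is finite, $d-A_1$ is a holomorphic connection on $E$, and the other
$A_n$ are holomorphic $1$-forms with values in $\operatorname{End}E$. Near a
point of $P$, the letter $z$ denotes a coordinate centered there.

\begin{ass}\label{ass}
\begin{itemize}
\item[(i)] The characteristic polynomial of $A_0$ is meromorphic on $\Sigma$,
and its roots are distinct on $\Sigma\setminus P$.
\end{itemize}
The roots define an $N$-sheeted covering $\hS^\circ\to\Sigma\setminus P$, a
$1$-form $\lambda$ on it, and a line bundle $\mathcal L$ of eigenvectors. We
write $\lambda_p$ for $\lambda$ on the sheet $p$, and
$\lambda_{pq}=\lambda_q-\lambda_p$. The diagonal part of $d-A_1$ is a flat
connection $d-\omega_0$ on $\mathcal L$.
\begin{itemize}
\item[(ii)] At a point of $P_{\rm s}$ we have $\lambda_p=O(|z|^{\mu-1})dz$ for
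some $\mu>0$.
\item[(iii)] At a point of $P_\infty$ there are $m\ge1$, $\nu\ge0$, and a
holomorphic frame of $\mathcal L$ with the following properties, where forms
are measured in the metric $|z|^{-m}|dz|$ and $\rho=|z|^\nu$. All
$|\lambda_{pq}|$ are bounded above and away from zero, and $\omega_0$ is
bounded. The coefficients of $A-\eta\lambda-\omega_0$ are $O(\rho)$ off the
diagonal and $O(\rho^2)$ on it.
\end{itemize}
\end{ass}

We extend these metrics to a complete metric on $\Sigma\setminus P_\infty$,
and $\rho$ to a continuous function with values in $(0,1]$. A point of
$P_\infty$ is {\em admissible\/} if $2\nu>m-1$. Then $\rho^2$ is integrable
along rays to it.

\begin{defn}\label{def:simple}
A point $a\in P_0$ is a {\em simple turning point\/} if exactly two
eigenvalues $\lambda_p,\lambda_q$ meet there and $\lambda_{pq}^2$ has a simple
zero. A point $s\in P_{\rm s}$ is a {\em simple pole\/} if the eigenvalues
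near $s$ are the $N$ branches of a Puiseux series
$(c\,z^{1/N}+\cdots)\,dz/z$ with $c\ne0$.
\end{defn}

For example, a generic first order pole of $A_0$ with regular nilpotent
residue is a simple pole. Let $M=M(\eta)$ be the parallel transport of
\eqref{eq:sys} once anticlockwise around $s$. Gronwall's inequality on small
circles shows that the coefficients of $\det(1-uM)$ are
$O(e^{\epsilon|\eta|})$ for every $\epsilon>0$.

\subsection{WKB solutions and Voros symbols}

Let $e_p$ be a local frame of $\mathcal L$ on the sheet $p$. There are unique
formal series
\[
U=\sum_{n\ge1}\eta^{-n}U_n,\qquad \omega=\sum_{n\ge1}\eta^{-n}\omega_n,
\]
with $U_n$ off-diagonal and $\omega_n$ holomorphic $1$-forms on $\hS^\circ$,
such that the {\em WKB solutions\/}
$\exp\bigl(\int^p(\eta\lambda+\omega_0+\omega)\bigr)(1+U)e_p$ satisfy
\eqref{eq:sys}. Moreover $|\omega_n|\le\rho^2C^nn!$ outside any neighborhood
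of $P_0\cup P_{\rm s}$. We recall the proof in Section \ref{sec:gauge}.

A {\em cycle\/} is an element of $H_1(\hS^\circ;\mathbb Z)$. A {\em path\/} is
a relative class whose ends, if any, lie over admissible points. Thus every
cycle is a path. The intersection number $\langle\gamma,\beta\rangle$ of a
cycle and a path is taken with respect to the complex orientation.

\begin{defn}
The {\em Voros symbols\/} of a path $\beta$ and of a cycle $\gamma$ are
\[
e^{W_\beta},\quad W_\beta=\int_\beta\omega,
\qquad\text{and}\qquad
X_\gamma=\exp\Bigl(\oint_\gamma(\eta\lambda+\omega_0)\Bigr)e^{W_\gamma}.
\]
Here $\exp\oint\omega_0$ means the holonomy of $d-\omega_0$.
\end{defn}

\subsection{Lateral Borel sums}

The Borel transform of $W=\sum_{n\ge1}w_n\eta^{-n}$ is
$\widehat W(y)=\sum w_ny^{n-1}/(n-1)!$. We call $W$ {\em laterally
continuable\/} if $\widehat W$ converges near $0$ and, for each $L$, continues
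analytically to the two sectors $|y|<L$, $0<|\arg y|<\theta$, for some
$\theta>0$ depending on $L$. In this case we put
\[
\cS^L_\pm[W](\eta)=\int_0^{L(1\mp\ii\epsilon)}e^{-\eta y}\,\widehat W(y)\,dy,
\]
with $\epsilon>0$ small. The signs agree with those of \cite{IN16}. Changing
$\epsilon$ or increasing $L$ changes this function by $O(e^{-L\eta})$ as
$\eta\to+\infty$. The differences $\cS_-^L[W]-\cS_+^L[W]$ for all $L$ record
the discontinuity of $\widehat W$ across the positive axis, that is, the
Stokes automorphism. We define $\cS^L_\pm[e^{W_\beta}]$ and
$\cS^L_\pm[X_\gamma]$ by substituting $\cS^L_\pm[W]$ for $W$.

\subsection{Stokes graphs and Stokes segments}

Near $b\in P_0$ we group the sheets into {\em blocks\/} according to the
eigenvalue of $A_0(b)$ that they approach. Near $b\in P_{\rm s}$ all sheets
form one block. Let $\hS$ be the space obtained from $\hS^\circ$ by adding a
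point $\hat b$ for each block. At a simple turning point $a$, the symbol
$\hat a$ refers to the block with two sheets.

A {\em pair\/} $(p,q)$ consists of two points of $\hS$ over the same point of
$\Sigma$. It is {\em diagonal\/} if $p=q$. A {\em $\theta$-trajectory\/} is a
continuous curve of pairs which, except at finitely many times $t$, is
non-diagonal, lies over $\Sigma\setminus P$, and satisfies
$\lambda_{pq}=e^{\ii\theta}dt$. A {\em trajectory\/} is a $0$-trajectory.

\begin{defn}
The {\em Stokes graph\/} $\cG$ is the smallest set of pairs such that
\begin{itemize}
\item $\cG$ contains the diagonal pairs,
\item a trajectory starting in $\cG$ stays in $\cG$,
\item if $(p,q),(q,q')\in\cG$, then their {\em composition\/} $(p,q')$ is in
$\cG$.
\end{itemize}
A non-diagonal pair $(p,q)$ is {\em double\/} if both $(p,q)$ and $(q,p)$ are
in $\cG$.
\end{defn}

The trajectories starting at the pairs $(\hat b,\hat b)$ are the ordinary
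{\em Stokes curves}, and compositions create the new Stokes curves. So $\cG$
is the spectral network of \cite{GMN13}, regarded as a set.

\begin{defn}
A {\em Stokes segment of type II\/} is an embedded arc $\ell_0$ from a simple
pole $s$ to a simple turning point $a$, with interior in $\Sigma\setminus P$,
which lifts to a trajectory $(i,j)$ from $(\hat s,\hat s)$ to
$(\hat a,\hat a)$. Its {\em index\/} is the number $k\in\{1,\dots,N-1\}$ of
anticlockwise turns around $s$ that carry the sheet $i$ to the sheet $j$. It
is {\em the unique Stokes segment\/} if $(i,j)$ and $(j,i)$ over $\ell_0$ are
the only double pairs.
\end{defn}

We attach to $\ell_0$ the following cycle $\gamma_0$. It runs from $s$ towards
$a$ on the sheet $i$, turns once anticlockwise around $a$, returns on the
sheet $j$, and closes up by $k$ clockwise turns around $s$. Its period
$\oint_{\gamma_0}\lambda=-\int_{\ell_0}\lambda_{ij}$ is negative.

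\subsection{Jump formula for Voros symbols}

Suppose that $R(u)=Xu^{-k}\det(1-uM)$ has small coefficients. By the implicit
function theorem, the equation
\begin{equation}\label{eq:F}
\oint_{|u|=1}\log\bigl(F+R(u)\bigr)\frac{du}{u}=0
\end{equation}
has a unique solution $F=F_k(X;M)$ near $1$. It is analytic in the
coefficients of $R$.

\begin{lem}\label{lem:F}
We have
\[
F_1(X;M)=\det(1+XM),\qquad
F_{N-1}(X;M)=\det\bigl(1+(-1)^N(\det M)XM^{-1}\bigr).
\]
\end{lem}

\begin{proof}
Let $k=1$ and $X\neq0$. Then $F+R(u)=(1-u_0/u)R_1(u)$, where $u_0$ is small,
$R_1$ is a polynomial close to $1$, and $R_1(0)=-X/u_0$. Equation
\eqref{eq:F} says that $R_1(0)=1$. Hence $F=-R(-X)$. The second formula
follows by the substitution $u\mapsto1/u$.
\end{proof}

The following is our first main result.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass}, every $W_\beta$ is laterally continuable. Suppose
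that the Stokes graph has a unique Stokes segment, of type II and of index
$k$. Then, for every path $\beta$, every cycle $\gamma$, and every $L>0$,
\begin{equation}\label{eq:jump}
\begin{aligned}
\cS^L_-[e^{W_\beta}]&=\cS^L_+[e^{W_\beta}]\;
F_k\bigl(\cS^L_+[X_{\gamma_0}];M\bigr)^{-\langle\gamma_0,\beta\rangle}
\bigl(1+O(e^{-L\eta})\bigr),\\
\cS^L_-[X_\gamma]&=\cS^L_+[X_\gamma]\;
F_k\bigl(\cS^L_+[X_{\gamma_0}];M\bigr)^{-\langle\gamma_0,\gamma\rangle}
\bigl(1+O(e^{-L\eta})\bigr)
\end{aligned}
\end{equation}
as $\eta\to+\infty$.
\end{thm}

\begin{rem}\label{rem:sch}
Consider $\psi''=(\eta^2Q_0+Q_2)\psi$ under the assumptions of \cite{IN16} on
the potential, with $P_{\rm s}\ne\emptyset$. Choose a connection
$\psi\mapsto\psi'+v\psi$ on $(-1/2)$-forms which is holomorphic outside
$P_{\rm s}\cup P_\infty$ and for which $v-Q_0'/4Q_0$ is holomorphic at
$P_\infty$. Then $\Psi=(\psi,\eta^{-1}(\psi'+v\psi))$ satisfies
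\[
\Psi'=\begin{pmatrix}-v&\eta\\
\eta Q_0+\eta^{-1}(Q_2+v'-v^2)&v\end{pmatrix}\Psi .
\]
In the frame $(1,\pm\sqrt{Q_0})$, Assumption \ref{ass} holds and all points
of $P_\infty$ are admissible. The series $W_\beta$ is that of \cite{IN16}. We
have $X_{\gamma_0}=-e^{V_{\gamma_0}}$, since $Q_0^{-1/4}$ changes sign along
$\gamma_0$, and $M$ has the eigenvalues $-t^{\pm1}$. Thus $F_1$ is
\eqref{eq:IN}. Theorem \ref{thm:main} also allows $Q_2$ to have any isolated
singularity at $s$, in which case $t+t^{-1}$ is replaced by
$-\operatorname{tr}M(\eta)$.
\end{rem}

\begin{rem}
Suppose that $\det(1-uM)$ does not depend on $\eta$. Suppose also that the
untruncated lateral sums of $W_\beta$ and $W_{\gamma_0}$ exist and are bounded
and holomorphic in a half plane $\Re\eta>K$. Then they satisfy
\eqref{eq:jump} with no error term. Indeed, a bounded holomorphic function on
a half plane vanishes if it decays faster than every exponential on the real
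axis.
\end{rem}

\section{Stokes trees}

We shall not use normal forms at the points of $P_0\cup P_{\rm s}$. Instead
we replace these points by small discs. This section shows that the Stokes
graph is stable under this thickening.

\subsection{Trees and their periods}

Let $D_r(b)$ be the disc $|z|<r$ around $b\in P_0\cup P_{\rm s}$, and let
$D_r$ be the union of these discs. Fix a small $r_0$. Over $D_{r_0}(b)$ the
space $\hS$ has one contractible component for each block, with center
$\hat b$. On it we put $S(p)=\int_{\hat b}^p\lambda$. For any function $f$ we
write $f_{pq}=f(q)-f(p)$. For distinct sheets, $S_{pq}$ is a Puiseux series
$cz^\mu+\cdots$ with $c\ne0$ and $\mu>0$. Hence the following holds.
\begin{itemize}
\item[($*$)] A non-diagonal pair over $D_{r_0}(b)$ with $S_{pq}\ge0$ (resp.,
$S_{pq}\le0$) lies on a trajectory that starts (resp., ends) at the pair of
the centers of its components.
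\end{itemize}

Let $\delta<r_0/4$. A {\em box\/} is the set of pairs $(p,q)$ over
$D_\delta(b)$ with $p$ and $q$ in two prescribed components, possibly equal.

\begin{defn}
A {\em $(\theta,\delta)$-tree\/} and its {\em end\/} are defined recursively.
\begin{itemize}
\item A pair $(\hat b,\hat b)$ is a tree, called a {\em leaf}.
\item A tree may be prolonged from its end by a $\theta$-trajectory, or by a
{\em jump\/} to another pair in the same box.
\item Two trees with ends $(p,q)$ and $(q,q')$, where $p,q,q'$ are distinct,
may be joined to a tree with end $(p,q')$.
\end{itemize}
The {\em mass\/} of a tree is the total duration of its trajectories.
\end{defn}

Thus $\cG$ consists of the diagonal pairs and the ends of $(0,0)$-trees. A
tree $T$ with end $(p,q)$ determines a curve $c(T)$ in $\hS$ from $p$ to $q$,
up to homotopy. Prolonging drags the two endpoints, within their components
in the case of a jump, and joining is concatenation. Put
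$Z(T)=\int_{c(T)}\lambda$.

The number of leaves of a tree of given mass is not bounded as $\delta\to0$.
The next lemma replaces such a bound.

\begin{lem}\label{lem:mono}
For each $C\ge1$ there is $\Lambda>1$ with the following property. Let $f$ be
a smooth real function on the preimage of an annulus $r\le|z|\le\Lambda r$ in
$\Sigma\setminus P$, and put $x=e^{-\ii\theta}z\lambda/dz$. Suppose that along
all $\theta$-trajectories there,
\[
\Re\frac{dx_{pq}}{dt}\ge\frac1C,\qquad \frac{df_{pq}}{dt}\ge\frac1C,\qquad
|f_{pq}|\le C|x_{pq}|.
\]
Then there is a smooth function $\tilde f$, equal to $0$ near the inner circle
and to $f$ near the outer one, with $d\tilde f_{pq}/dt\ge0$ along all
$\theta$-trajectories.
\end{lem}

\begin{proof}
Put $h=\Re x$ and $\tilde f=\chi_1((1-\chi_2)h+\chi_2f)$. Here $\chi_1,\chi_2$
are functions of $\log|z|$ increasing from $0$ to $1$, we have $\chi_1=1$ on
the support of $\chi_2$, and $\chi_2'\le1/(C(C+1))$. Along a
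$\theta$-trajectory, $d\log|z|/dt=h_{pq}/|x_{pq}|^2$. Where $\chi_2=0$, the
derivative of $\tilde f_{pq}$ is
$\chi_1\,dh_{pq}/dt+\chi_1'h_{pq}^2/|x_{pq}|^2\ge0$. Where $\chi_1=1$, it is
at least $1/C-(C+1)\chi_2'\ge0$.
\end{proof}

Let $r\le r_0$, $\kappa>0$, and $|\vartheta-\theta|\le\pi/2-\kappa$. The lemma
applies to $f=\Re(e^{-\ii\vartheta}S)$ on small annuli around $b$, because
$dx_{pq}/dt\to\mu$ as $z\to0$ and $df_{pq}/dt\ge\sin\kappa$. We obtain a number
$\delta(r,\kappa)>0$ and functions $\tilde f^{\vartheta}$ over $D_{r_0}$ such
that
\begin{equation}\label{eq:ftilde}
\tilde f^\vartheta=0\ \text{ over }D_{\delta(r,\kappa)},\qquad
\tilde f^\vartheta=\Re(e^{-\ii\vartheta}S)\ \text{ outside }D_{r/2},\qquad
\frac{d\tilde f^\vartheta_{pq}}{dt}\ge0 .
\end{equation}

Near an arbitrary pair $(p_0,q_0)$ we write
$S_{pq}=\int_{q_0}^q\lambda-\int_{p_0}^p\lambda$. For a pair of centers this
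agrees with the previous notation.

\begin{lem}\label{lem:period}
(a). If $\delta\le\delta(r,\kappa)$ and a $(\theta,\delta)$-tree $T$ ends
outside $D_r$, then $Z(T)\ne0$ and $|\arg Z(T)-\theta|\le\kappa$.

(b). Fix $L$, and consider trees of mass at most $L$ for all $\theta,\delta$.
They lie over a compact subset of $\Sigma\setminus P_\infty$. For trees with
end $(p,q)$ near a given pair, $Z(T)-S_{pq}$ takes finitely many values. For
trees $T,T'$ with opposite ends $(p,q)$, $(q,p)$, the sum $Z(T)+Z(T')$ takes
finitely many values.
\end{lem}

\begin{proof}
(a). Let $\alpha$ be the closed form equal to $d\tilde f^\vartheta$ over
$D_{r_0}$ and to $\Re(e^{-\ii\vartheta}\lambda)$ elsewhere. Then
$\int_{c(T)}\alpha=\Re(e^{-\ii\vartheta}Z(T))$. Jumps contribute nothing to the
integral. Trajectories contribute nonnegative amounts, and positive amounts
outside $D_{r/2}$. So $\Re(e^{-\ii\vartheta}Z(T))>0$ for all allowed
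$\vartheta$.

(b). Outside $D_{r_0}$ the speed of trajectories in our complete metric is
bounded. Collapse each component of $\hS$ over $\overline{D_{r_0}}$ to a point.
This is a homotopy equivalence, and it turns $c(T)$ into a curve of bounded
length in a compact set. Only finitely many homotopy classes can occur.
\end{proof}

\subsection{The limit of thickened Stokes graphs}

Let $\cG_L$ be the set of limits of ends of $(\theta_n,\delta_n)$-trees of
mass at most $L$, where $\theta_n,\delta_n\to0$. It is compact. Any
neighborhood of it contains all ends of $(\theta,\delta)$-trees of mass at
most $L$ once $\theta$ and $\delta$ are small.

\begin{prop}\label{prop:trees}
Fix $L$. For a sufficiently small $\theta_L>0$ the following hold.

(a). $\cG_L\subset\cG$.

(b). Every pair has a neighborhood in which $\Im S_{pq}=0$ on $\cG_L$.

(c). Let $\kappa<|\theta|\le\theta_L$ and $\delta\le\delta(r,\kappa)$. Then no
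two $(\theta,\delta)$-trees of mass at most $L$ have opposite ends outside
$D_r$.

(d). Under the same conditions, and for $r$ small in terms of $L$, if such a
tree ends at $(p,q)$ over $\partial D_r$, then $\theta\,\Im S_{pq}>0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:period}, the periods of trees defining a point of $\cG_L$
over $\Sigma\setminus P$ are bounded and their arguments tend to $0$. Hence
$\Im S_{pq}$ takes finitely many values on $\cG_L$ near the given pair, and
(b) follows. In (c), the sum of the two periods would be a nonzero element of
a fixed finite set with $0<|\arg|<2\theta_L$. This is impossible for small
$\theta_L$. In (d), $\Im(Z(T)-S_{pq})$ is small and lies in a fixed finite set.
So it vanishes, and $\Im Z(T)$ has the sign of $\theta$.

To prove (a), choose $\sigma>0$ so that a chain of trajectories and jumps of
duration at most $\sigma$ which meets $D_{r_0/4}(b)$ stays in $D_{r_0/2}(b)$.
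Call a tree {\em light\/} if its mass is at most $\sigma$. A light tree stays
in one component over one disc. By \eqref{eq:ftilde} and the additivity of
$\tilde f^\vartheta_{pq}$ under composition, its end satisfies
$\tilde f^\vartheta_{pq}\ge0$ when $\delta\le\delta(r,\kappa)$. Since $r$ and
$\kappa$ are arbitrary, $S_{pq}\ge0$ on $\cG_\sigma$. Thus
$\cG_\sigma\subset\cG$ by ($*$).

Assume that $\cG_L\subset\cG$ for some $L\ge\sigma$. Let $T_n$ be trees of mass
at most $L+\sigma$ whose ends tend to $e$. Follow $T_n$ backwards from its end,
choosing the heavier subtree at each junction. Stop when the remaining subtree
has mass at most $L$, or at a junction where neither subtree is light. In the
latter case both subtrees have mass at most $L$. So, along a subsequence, the
stopping points tend to a pair $e'\in\cG$. Call the part traversed the
{\em trunk}. It has duration at most $\sigma$, and only light trees are
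attached to it. Passing to a subsequence again, we have one of two cases.

{\em The trunks avoid some $D_r$.} Then they eventually have no jumps. The
masses of the attached trees are bounded below, so their number is bounded.
In the limit, $e$ is obtained from $e'$ by finitely many trajectories and
compositions with elements of $\cG_\sigma$. Hence $e\in\cG$.

{\em The trunks contain points tending to some $b$.} Then they lie over
$D_{r_0/2}(b)$, and we may assume that they lie in a fixed pair of components.
The function $\tilde f^\vartheta_{pq}$ is nondecreasing along the trunk, also
at junctions, and for large $n$ it vanishes somewhere on it. It follows that
$S_{pq}\le0$ at $e'$ and $S_{pq}\ge0$ at $e$. By ($*$), first the pair of
centers and then $e$ belong to $\cG$.
\end{proof}

\section{Approximate diagonalization}

\subsection{A gauge adapted to the trees}\label{sec:gauge}

Fix $L>0$, a small $\kappa>0$, and $\delta>0$ small in terms of $\kappa$. We
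let $(\theta,\eta)$ range over
\begin{equation}\label{eq:sector}
|\theta|\le\pi/12,\qquad|\arg\eta+\theta|\le\pi/2-\kappa,\qquad|\eta|\ge\eta_0,
\end{equation}
and put $\xi=\Re(e^{\ii\theta}\eta)\ge|\eta|\sin\kappa$. We treat $\theta$ as a
third real coordinate, so forms may have a $d\theta$ component. All constants
in this subsection, including $\eta_0$, may depend on $L,\kappa,\delta$. Near
$b\in P_0$, the blocks define a holomorphic decomposition $E=\bigoplus E_J$.

\begin{prop}\label{prop:gauge}
There are $c,y_0>0$ and a gauge transformation, smooth in $(z,\theta)$ and
holomorphic in $\eta$, which takes $d-A$ to a flat connection with the
following properties.

(a). Outside $D_\delta$ its connection form is
$\eta\lambda+\omega_0+\tilde\omega+\Theta$, where $\Theta$ is off-diagonal and
\[
\tilde\omega=\int_0^{y_0e^{\ii\theta}}e^{-\eta y}\,\widehat\omega(y)\,dy
+O(\rho^2e^{-c\xi}),\qquad \Theta=O(\rho e^{-c\xi}).
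\]

(b). Outside $D_\delta$, the entry $\Theta_{pq}$ in row $p$ and column $q$ is
$O(\rho e^{-L\xi/2})$, unless $(p,q)$ is the end of a $(\theta,\delta)$-tree of
mass at most $L$.

(c). On $D_\delta(b)$, $b\in P_0$, the connection form is $\eta A_0+O(1)$ in a
holomorphic frame. Its entry between two distinct blocks is $O(e^{-L\xi/2})$,
unless the corresponding box contains such an end.
\end{prop}

\begin{proof}
{\em Step 1: formal reduction.} Let $E=E'\oplus E''$ over a disc, where $A_0$
preserves the summands and has disjoint spectra on them. The graph of
$U:E'\to E''$ is invariant under $d-A$ if and only if
\[
dU=A_{21}+A_{22}U-UA_{11}-UA_{12}U .
\]
The coefficient of $\eta$ on the right is an invertible linear map of $U$. So
there is a unique solution $U=\sum_{n\ge1}\eta^{-n}U_n$. Normalize the disc to
be the unit disc, and use the Nagumo norms $\|f\|_n=\sup(1-|z|)^n|f|$, for
which $\|f'\|_{n+1}\le e(n+1)\|f\|_n$. The recursion shows that
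$\sum\|U_n\|_nt^n/n!$ is majorized by the solution of
$a=Ct(\rho+a+a^2)/(1-t)$ with $a(0)=0$. Hence $|U_n|\le\rho C_1^nn!$ on a
smaller disc. By Assumption \ref{ass}(iii), this is uniform near $P_\infty$
for discs of fixed radius in our metric.

Taking for $E'$ each eigenline gives the series $U$ of Section 2. Put
$g_1=1+U$ and $B=A-\eta\lambda-\omega_0$. Then $\omega$ is the diagonal part of
$Bg_1$, which gives the bound on $\omega_n$. Taking for $E'$ each $E_J$ gives in
the same way a series $g_0$ near $b\in P_0$. Near $P_{\rm s}$ put $g_0=1$. By
uniqueness, $g_0$ and $g_1$ map $E_J$ onto the same invariant formal subbundle.
Let $g=\chi g_1+(1-\chi)g_0$, where $\chi$ is a cutoff equal to $0$ on
$D_{\delta/8}$ and to $1$ outside $D_{\delta/4}$. Then $g$ makes the connection
formally diagonal outside $D_{\delta/4}$ and block diagonal on $D_\delta$.

Replace $g-1$ by the Laplace integral of its Borel transform over
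$[0,y_0e^{\ii\theta}]$, with $y_0$ small. Up to errors $O(e^{-y_0\xi})$, this
operation respects products and multiplication by $\eta$, and its
$\theta$-derivative is of the same size. So the resulting connection satisfies
(a) outside $D_{\delta/4}$. On $D_\delta(b)$, $b\in P_0$, it has the form
$\eta A_0+O(1)$, with exponentially small entries between distinct blocks.

{\em Step 2: the inductive statement.} Below we use flows for a short time
$\tau$ depending on $\delta$. Decrease $c$ so that $c\le\tau/2$. Let $\fm(p,q)$
be the infimum of the masses of $(\theta,\delta)$-trees with end $(p,q)$, and
put $\fm=0$ on diagonal pairs. Define $\fm_n=\max(c,\min(\fm,nc))$. This
function is constant on boxes, and equals $c$ on the boxes that contain
diagonal pairs. If $\varphi_t$ is the flow along $\theta$-trajectories, then
\begin{equation}\label{eq:m}
\begin{gathered}
\fm_n\circ\varphi_t\le\fm_n+t,\qquad
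\fm_n\le\fm_{n+1}\le\fm_n+c,\\
\fm_{n+1}(p,q')\le\fm_n(p,q)+\fm_n(q,q').
\end{gathered}
\end{equation}
Say that an entry has {\em order $n$\/} if it is bounded pointwise by
$C|\eta|^C\rho\,e^{-\xi\fm_n}$. We claim that for each $n$ a further gauge
transformation gives order $n$ to all off-diagonal entries outside
$D_{\delta/4}$ and to all entries between distinct blocks on $D_\delta$. It will
change the diagonal part by $O(\rho^2e^{-c\xi})$. Taking $nc\ge L$, and halving
$c$ to absorb powers of $\eta$, then proves the proposition. The case $n=1$ is
Step 1.

We use the following identity. Write the flat connection as $D-\Theta$, where
$D$ is its diagonal or its block diagonal part. By flatness, the curvature
$K_D$ and $D\Theta$ are, up to sign, components of $\Theta\wedge\Theta$. For an
entry of $\Theta$ choose a vector field $v$ tangent to $\Sigma$. Let $\Phi_t$ be
the pull-back by the flow of $-v$ for time $t$, followed by $D$-parallel
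transport along the flow line. Put $u^0=\int_0^\tau\Phi_t(\iota_v\Theta)\,dt$.
Cartan's formula gives
\begin{equation}\label{eq:cartan}
\Theta-Du^0=\Phi_\tau\Theta+\int_0^\tau\Phi_t(\iota_vD\Theta)\,dt+\mathcal R .
\end{equation}
The term $\mathcal R$ comes from the commutator of $D$ and $\Phi_t$. It is a
double integral along the flow line, bilinear in $K_D$ and the given entry of
$\Theta$. For a cutoff $\chi$ put $u=\chi u^0$. The gauge transformation $1+u$
replaces $\Theta$ by
\begin{equation}\label{eq:new}
(1+u)^{-1}\bigl(\Theta(1+u)-Du\bigr)
=(1-\chi)\Theta-u^0d\chi+\chi(\Theta-Du^0)+\cdots,
\end{equation}
where the dots are products of at least two of $u,Du,\Theta$. Note that
\eqref{eq:cartan} bounds $Du$ without using derivatives of $\Theta$.

{\em Step 3: away from the centers.} Assume the claim for $n$. Let $D$ be the
diagonal part. For the entry $(p,q)$ let $v$ generate $\varphi_t$. Take
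$\chi=0$ on $D_{\delta/2}$ and $\chi=1$ outside $D_{2\delta/3}$. For small $\tau$
the flow lines used avoid $D_{\delta/4}$, and the differentials of the flows
are bounded. Parallel transport for time $t$ multiplies the entry by
$O(e^{-\xi t})$.

By \eqref{eq:m}, $u^0$ has order $n$, and each term on the right of
\eqref{eq:cartan} has order $n+1$. So do the products in \eqref{eq:new}, whose
Neumann series converges for large $\eta$. Their diagonal entries are
$O(\rho^2e^{-c\xi})$. Thus order $n$ is kept everywhere, and order $n+1$ is
reached outside $D_{2\delta/3}$. For entries within one block over $D_\delta$
the two orders coincide. This finishes the step near $P_{\rm s}$.

{\em Step 4: near a point $b\in P_0$.} Now let $D$ be the block diagonal part.
For blocks $J\ne K$ let $v$ be the constant vector field with
$(\lambda_K(b)-\lambda_J(b))(v)=e^{\ii\theta}$. Choose a norm in which the
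nilpotent part of $A_0(b)$ is small compared with $\kappa$. Since $\delta$ is
small, parallel transport for time $t$ on $\operatorname{Hom}(E_K,E_J)$ has norm
$O(e^{-\xi t/2})$.

Take $\chi=1$ on $D_{3\delta/4}(b)$, with support in $D_{5\delta/6}(b)$. For
small $\tau$ the flow lines used stay in $D_\delta(b)$, where $\fm_n$ depends
only on the blocks. The right side of \eqref{eq:cartan} and the products in
\eqref{eq:new} again have order $n+1$. Where $\chi\ne1$, the flow lines avoid
$D_{2\delta/3}$, so $\Theta$ and $u^0$ have order $n+1$ there by Step 3. This
proves the claim for $n+1$.

On each slice $\theta=\mathrm{const}$, every step is holomorphic in $\eta$.
\end{proof}

\subsection{Passage to the Borel plane}

The next lemma is a form of the classical Cauchy--Heine argument.

\begin{lem}\label{lem:borel}
Let $W$ have a convergent Borel transform, and let $\theta_2-\theta_1>2\kappa$.
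For $l=1,2$ let $w_l$ be holomorphic on the sector $V_l$ given by
\eqref{eq:sector} with $\theta=\theta_l$. Suppose that
$w_l-\int_0^{y_0e^{\ii\theta_l}}e^{-\eta y}\widehat W\,dy$ is exponentially small
on $V_l$, and that $w_1-w_2=O(e^{-L|\eta|})$ for $|\arg\eta|\le\pi/4$. Then
$\widehat W$ continues to the sector $|y|<L$,
$\theta_1+\kappa<\arg y<\theta_2-\kappa$. For $y_1$ in this sector and
$\eta\to+\infty$,
\[
w_l(\eta)=\int_0^{y_1}e^{-\eta y}\,\widehat W(y)\,dy+O(e^{-\eta\Re y_1}).
\]
\end{lem}

\begin{proof}
Let $C_0$ be the radial ray from $\eta_0e^{\ii\pi/4}$. Let $C_1$ (resp., $C_2$)
run from the same point along $|\zeta|=\eta_0$ and then along the upper edge of
$V_1$ (resp., the lower edge of $V_2$). Define a measure by
\[
2\pi\ii\,d\mathsf n=w_1d\zeta|_{C_1}-w_2d\zeta|_{C_2}-(w_1-w_2)d\zeta|_{C_0}.
\]
We have $w_l=O(1/\zeta)$. So $f(y)=\int e^{\zeta y}d\mathsf n$ is holomorphic in
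the stated sector and grows at most logarithmically along rays to $0$. For
large $\eta$ with $|\arg\eta|\le\pi/6$, Cauchy's formula gives
$w_2(\eta)=\int d\mathsf n/(\eta-\zeta)$. By Fubini's theorem,
\[
\int_0^{y_1}e^{-\eta y}f(y)\,dy
=w_2(\eta)-e^{-\eta y_1}\int\frac{e^{\zeta y_1}\,d\mathsf n}{\eta-\zeta}
=w_2(\eta)+O(|e^{-\eta y_1}|).
\]
For small $y_1$, the Laplace transform of $f-\widehat W$ on $[0,y_1]$ therefore
decays exponentially along the ray $\eta y_1>0$. By the Paley--Wiener theorem,
$f=\widehat W$ on an initial part of this segment.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix a large $L$ and use the connection of Proposition \ref{prop:gauge}. We call
an entry {\em absent\/} where (b) or (c) of that proposition gives the bound
$O(\rho e^{-L\xi/2})$. For $|\arg\eta|\le\pi/4$ this is
$O(\rho e^{-L|\eta|/4})$.

\subsection{Lateral continuation}

Represent $\beta$ by curves avoiding some $D_r$, and put
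$w_\beta^\theta=\int_{\beta\times\{\theta\}}\tilde\omega$. By flatness, on the
sheet $p$,
\begin{equation}\label{eq:curv}
d\tilde\omega=\sum_{q\ne p}\Theta_{pq}\wedge\Theta_{qp}.
\end{equation}
Let $\theta_1<\theta_2$ have the same sign and lie in $[-\theta_L,\theta_L]$.
Take $\kappa$ and then $\delta$ small. By Proposition \ref{prop:trees}(c), each
term of \eqref{eq:curv} has an absent factor on
$\beta\times[\theta_1,\theta_2]$. At admissible points $\rho^2$ is integrable
and tends to $0$. So Stokes' theorem gives
$w_\beta^{\theta_1}-w_\beta^{\theta_2}=O(e^{-L|\eta|/4})$ for
$|\arg\eta|\le\pi/4$. Lemma \ref{lem:borel}, applied for all choices of
$L,\theta_1,\theta_2,\kappa$, shows that $W_\beta$ is laterally continuable. It
also shows that for $0<\theta\le\theta_L$, $\kappa=\theta/8$, and small $\delta$,
\begin{equation}\label{eq:wS}
w_\beta^{\mp\theta}=\cS_\pm^{L/5}[W_\beta]+O(e^{-L\eta/5}).
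\end{equation}

\subsection{The configuration near the segment}

From now on $\eta$ is real and $\ell_0$ is the unique Stokes segment. We write
$\approx$ for equality up to $O(e^{(C-L/5)\eta})$ with $C$ {\em independent of
$L$}. The implied constant may depend on all choices. We shall use parallel
transport along curves near $\ell_0$. By Assumption \ref{ass}(ii), using
eigenframes near $s$, its norm is $O(e^{C\eta})$ with such a $C$. So deleting
absent entries does not change it in the sense of $\approx$. Since $L$ is
arbitrary, it suffices to prove the first formula in \eqref{eq:jump} in the
sense of $\approx$, with the sums $\cS_\pm^{L/5}$. The second formula is the
case $\beta=\gamma$.

Let $\mathcal C=\partial D_r(s)$ with $r$ small, oriented anticlockwise. Over
$\mathcal C$ the $N$ values of $S$ are close to the vertices of a regular
polygon, which rotates by $2\pi/N$ in one turn. Give the sheets the
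{\em ranks\/} $1,\dots,N$ in increasing order of $\Im S$. For the regular
polygon, the ranks $l$ and $l+1$ are exchanged exactly once in a turn, for each
$l<N$. The exchanges are transversal, and simultaneous ones involve disjoint
sheets. Hence the same holds on $\mathcal C$.

At an exchange, name the two sheets $p,q$ so that $S_{pq}>0$. Then $q$ moves up,
$p$ moves down, and $(p,q)$ lies on a Stokes curve from $s$. The sheets below
$p$ and $q$ are those met in turning anticlockwise from $p$ to $q$. In
particular, the exchange of $i$ and $j$ on $\ell_0$ is that of the ranks $k$ and
$k+1$. By Proposition \ref{prop:trees}(a),(b) and the uniqueness of the segment,
we have the following.
\begin{itemize}
\item[(A)] The only non-diagonal pairs of $\cG_L$ over $\mathcal C$ are among
these $N-1$ pairs $(p,q)$ and the pair $(j,i)$ over $\ell_0$.
\end{itemize}

Let $\mathcal U$ be a thin closed neighborhood of $\ell_0\setminus D_r(s)$ in
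$\Sigma\setminus D_r(s)$. Its boundary consists of two curves from a point $z_-$
to a point $z_+$. One is a short anticlockwise arc $I\subset\mathcal C$, on which
exchanges occur only at $\ell_0$. The other is a curve $\Gamma$ that runs along
$\ell_0$, anticlockwise around $a$, and back. We may arrange the following.
\begin{itemize}
\item[(B)] Over $\Gamma$, the non-diagonal pairs of $\cG_L$ formed by the sheets
$i,j$ occur only at the two crossings with the other Stokes curves from $a$,
and only in the order given by these curves.
\item[(C)] Over no point of $\mathcal U$ does $\cG_L$ contain both $(p,l)$ and
$(l,q)$, with $p,q\in\{i,j\}$ and $l$ a third sheet.
\end{itemize}
Statement (B) follows in the same way as (A). Over $\ell_0$, a violation of (C)
would make $(p,l)$ double, by composition with $(q,p)\in\cG$. Compactness of
$\cG_L$ extends (C) to $\mathcal U$.

Slide the crossings of $\beta$ with the two lifts $i,j$ of $\ell_0$ along these
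lifts, so that each crossing is a lift of $I$, traversed in either direction.
Finally take $\theta_*>0$ small, $\kappa=\theta_*/8$, and $\delta$ small. For
$|\theta|\le\theta_*$, all entries are then absent outside a neighborhood of
$\cG_L$ that is as small as we wish.

\subsection{The jump as a ratio of minors}

The sheets $i,j$ span a rank two subbundle over $\mathcal U$, including the
point $a$. Let $\nabla'$ be the corresponding $2\times2$ block of the
connection. Let $G=G(\theta)$ be its parallel transport along $I$, and let
$h_i,h_j$ be the transports of the diagonal part along $I$. Then
$\det G=h_ih_j$. Put
\[
F=\frac{G_{ii}G_{jj}}{\det G}.
\]
At $z_\pm$ all off-diagonal entries are absent. Let $T_\pm$ be the transport of
the diagonal part along $\{z_\pm\}\times[-\theta_*,\theta_*]$. Over $I$, the
entries between $\{i,j\}$ and the other sheets are absent by (A). Flatness gives
\begin{equation}\label{eq:GT}
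G(\theta_*)\,T_-\approx T_+\,G(-\theta_*).
\end{equation}
In particular $F(\theta_*)\approx F(-\theta_*)$.

Along $I$, $\Im S_{ij}$ changes from negative to positive. Let
$\theta=\theta_*$. By Proposition \ref{prop:trees}(d), $\Theta_{ij}$ is absent on
the first half of $I$ and $\Theta_{ji}$ is absent on the second half. For
$\theta=-\theta_*$ the halves are exchanged. Multiplying the two triangular
matrices, we find
\[
\begin{aligned}
h_j&\approx G_{jj},&\quad Fh_i&\approx G_{ii}&\qquad&(\theta=\theta_*),\\
h_i&\approx G_{ii},&Fh_j&\approx G_{jj}&&(\theta=-\theta_*).
\end{aligned}
\]

On the pieces of $\beta$ other than the crossings, there is no double pair with
first member on $\beta$. So each term of \eqref{eq:curv} has an absent factor
there for all $|\theta|\le\theta_*$. Apply Stokes' theorem to these pieces. The
boundary terms at $z_\pm$ cancel the factors $T_\pm$ in \eqref{eq:GT}. Hence the
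lift of $I$ to the sheet $i$ contributes $F^{-1}$ to
$\exp(w_\beta^{\theta_*}-w_\beta^{-\theta_*})$, and the lift to the sheet $j$
contributes $F$. (We show below that $F=1+o(1)$, so division by $F$ is
harmless.) These lifts contribute $+1$ and $-1$ to
$\langle\gamma_0,\beta\rangle$. Therefore
\begin{equation}\label{eq:jumpF}
\exp\bigl(w_\beta^{\theta_*}-w_\beta^{-\theta_*}\bigr)
\approx F^{-\langle\gamma_0,\beta\rangle}.
\end{equation}
It remains to compute $F$. We do this at $\theta=-\theta_*$.

\subsection{The relation at the turning point}

The curvature of $\nabla'$ is a sum of products of entries $(p,l)$ and $(l,q)$
as in (C). Each product has an absent factor, also over $D_\delta(a)$. Since
$\mathcal U$ is a disc, $G$ agrees with the transport of $\nabla'$ along
$\Gamma$, in the sense of $\approx$.

Continue the labels $i,j$ along $\Gamma$ from $z_-$. The function
$\int_a^z\lambda_{ij}$ behaves as $(z-a)^{3/2}$ and is negative on $\ell_0$. So
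it is positive on the first Stokes curve crossed and negative on the second. By
(B), only $\Theta_{ij}$ can be present at the first crossing and only
$\Theta_{ji}$ at the second. The $(i,i)$ entry of the resulting product of
triangular matrices is the product of their $(i,i)$ entries. The sheet $i$
arrives at $z_+$ as the sheet $j$. Thus
\begin{equation}\label{eq:Gji}
G_{ji}\approx h_\Gamma,
\end{equation}
where $h_\Gamma$ is the transport of the diagonal part along this lift of
$\Gamma$.

\subsection{The relation at the simple pole}

Delete the absent entries on $\mathcal C$, and order the frame by rank. By (A),
the transport around $\mathcal C$ becomes a product $M'$ of diagonal matrices and
of matrices $B_1,\dots,B_{N-1}$, each occurring once. The matrix $B_l$ is the
identity outside the rows and columns $l,l+1$, where it is
\[
B_l=\begin{pmatrix}*&*\\ *&0\end{pmatrix}\quad(l\ne k),\qquad
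B_k=\begin{pmatrix}G_{ij}&G_{ii}\\ G_{jj}&G_{ji}\end{pmatrix}.
\]
For $l\ne k$ the two antidiagonal entries are transports of the diagonal part.
We have $\det(1+uM')\approx\det(1+uM)$. If $G_{ji}$ were zero, $M'$ would be a
form of Steinberg's cross-section \cite{Ste65}.

Every principal minor of $M'$ is the product of the corresponding principal
minors of the factors. Indeed, in the Cauchy--Binet expansion, the number of
indices $\le l$ can change only at the factor $B_l$. It must return to its
initial value, so it never changes.

For $l\ne k$, the minor of $B_l$ vanishes on any set that contains $l+1$ but not
$l$. So the only sets that contribute to $\det(1+uM')$ are
\[
[1,l]\quad(0\le l\le N),\qquad [1,l]\cup[k+1,n]\quad(0\le l<k<n\le N).
\]
Let $d_l$ be the minor of $M'$ on $[1,l]$. Let $\Delta$ be the product of the
minors on $[1,k]$ of all factors other than $B_k$, so that $d_k=G_{ij}\Delta$.
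For each of these factors, the minor on $[1,l]\cup[k+1,n]$ is the product of the
minors on $[1,l]$ and $[1,n]$, divided by the minor on $[1,k]$. For $B_k$, the
first three minors are $G_{ji}$, $1$, and $-\det G$. Hence
\[
\det(1+uM')=\sum_{l=0}^Nd_lu^l+Y\sum_{l<k<n}d_ld_nu^{l+n-k},\qquad
Y=-\frac{G_{ji}}{\Delta\det G}.
\]
Since $1-Yd_k=1+G_{ij}G_{ji}/\det G=F$, this is the factorization
\begin{equation}\label{eq:WH}
F+Yu^{-k}\det(1+uM')
=\Bigl(1+Y\sum_{l<k}d_lu^{l-k}\Bigr)\Bigl(1+Y\sum_{n>k}d_nu^{n-k}\Bigr).
\end{equation}

Let us identify $Y$. On $\mathcal C\setminus I$ the sheets of rank at most $k$
are $i$ and its continuations by $1,\dots,k-1$ turns. Each of
$B_1,\dots,B_{k-1}$ contributes a sign to $\Delta$. So
$(-1)^{k-1}\Delta h_ih_j$ is the transport of the diagonal part along the lift of
$\mathcal C$ that starts at $z_-$ on the sheet $i$, makes $k$ turns, and follows
$I$ to $z_+$ on the sheet $j$. The lift of $\Gamma$ followed by the reverse of
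this curve is $\gamma_0$. By \eqref{eq:Gji} and \eqref{eq:wS},
\[
Y\approx(-1)^kX,\qquad X=\cS_+^{L/5}[X_{\gamma_0}].
\]

The function $X$ decays at the fixed exponential rate
$\int_{\ell_0}\lambda_{ij}$. The $d_l$ are $O(e^{\epsilon\eta})$, where
$\epsilon\to0$ as $r\to0$. So all $Yd_l$ are exponentially small, and $F=1+o(1)$.
On $|u|=1$, the logarithms of the two factors in \eqref{eq:WH} contain only
negative and only positive powers of $u$, respectively. Replacing $u$ by $-u$, we
obtain
\[
\oint_{|u|=1}\log\bigl(F+Xu^{-k}\det(1-uM)\bigr)\frac{du}{u}\approx0 .
\]
Thus $F\approx F_k(X;M)$. Together with \eqref{eq:wS} and \eqref{eq:jumpF}, this
proves Theorem \ref{thm:main}. \qed

\section{Generalized cluster mutations of arbitrary degree}

\subsection{Mutation formula of Voros symbols}

Suppose that the unique Stokes segment has index $1$, and put
\[
\mathcal P(u)=\det(1+uM)=\sum_{l=0}^N\operatorname{tr}(\Lambda^lM)\,u^l .
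\]
Fix a sign $\ve$. Take cycles $\gamma_1,\dots,\gamma_n$ and paths
$\beta_1,\dots,\beta_n$ with $\gamma_1=\ve\gamma_0$ and
$\langle\gamma_1,\beta_l\rangle=\delta_{1l}$. Put
$b_{lm}=\langle\gamma_l,\gamma_m\rangle$ and $[b]_+=\max(b,0)$. We use the change
of paths and cycles of \cite{IN16}, with the weight $2$ replaced by $N$:
\[
\begin{aligned}
\beta_1'&=-\beta_1+N\sum_m[-\ve b_{m1}]_+\beta_m,&\qquad
\beta_l'&=\beta_l\quad(l\ne1),\\
\gamma_1'&=-\gamma_1,&
\gamma_l'&=\gamma_l+N[\ve b_{1l}]_+\gamma_1\quad(l\ne1).
\end{aligned}
\]

\begin{thm}\label{thm:mut}
Put $x_l=\cS^L_\ve[e^{W_{\beta_l}}]$, $\hat y_l=\cS^L_\ve[X_{\gamma_l}]$,
$x_l'=\cS^L_{-\ve}[e^{W_{\beta_l'}}]$, and
$\hat y_l'=\cS^L_{-\ve}[X_{\gamma_l'}]$. For every $L$, up to factors
$1+O(e^{-L\eta})$,
\begin{align*}
x_l'&=\begin{cases}
\displaystyle x_1^{-1}\Bigl(\prod_mx_m^{[-\ve b_{m1}]_+}\Bigr)^N
\mathcal P(\hat y_1^{\,\ve})&l=1\\ x_l&l\ne1,\end{cases}\\
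\hat y_l'&=\begin{cases}\hat y_1^{-1}&l=1\\
\hat y_l\bigl(\hat y_1^{[\ve b_{1l}]_+}\bigr)^N
\mathcal P(\hat y_1^{\,\ve})^{-b_{1l}}&l\ne1.\end{cases}
\end{align*}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:main} and Lemma \ref{lem:F} to $\beta_l'$ and $\gamma_l'$.
We have $\langle\gamma_1,\beta_l'\rangle=-\delta_{1l}$ and
$\langle\gamma_1,\gamma_l'\rangle=b_{1l}$. The symbol $X_{\gamma_0}$ does not
jump, because $\langle\gamma_0,\gamma_0\rangle=0$.
\end{proof}

When $\det M=1$, these are the exchange relations of degree $N$ of a generalized
cluster algebra \cite{CS14,Nak15}, in the signed form of \cite{IN16}. The
exchange polynomial is $\mathcal P$ for $\ve=+$ and its reciprocal for $\ve=-$.

\subsection{Realization of all exchange polynomials}

Let $N\ge3$, and let $Q(z,x)=\sum_{l=0}^{N-1}Q_l(z)x^l$ be a polynomial of total
degree at most $N-1$. Let $C(z)$ be the matrix with $1$ on the superdiagonal,
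with last row $(zQ_0,\dots,zQ_{N-1})$, and with zeros elsewhere. On
$\mathbb P^1$ consider
\begin{equation}\label{eq:ex}
z\frac{d\Psi}{dz}=\bigl(\eta\,c\,C(z)
+\operatorname{diag}(\alpha_1,\dots,\alpha_N)\bigr)\Psi,\qquad|c|=1 .
\end{equation}
Then $\hS$ is the affine curve $x^N=zQ(z,x)$, and $\lambda=c\,x\,dz/z$.

We take $Q$ close to $Q^\circ=x-z^{N-1}$, with $\epsilon=-Q(0,0)\ne0$. The curve
of $Q^\circ$ meets the line at infinity transversally, and its only singularity
is a node at the origin. Since $N\ge3$, it is irreducible. The curve of $Q$ is a
smoothing of it, as the rescaling below shows.

The point $s=0$ is a simple pole. The residue of \eqref{eq:ex} there is
triangular, so $M$ has the arbitrary eigenvalues $e^{2\pi\ii\alpha_l}$. At
infinity the ratios $x/z$ have distinct limits, and Assumption \ref{ass}(iii)
holds with $m=2$ and $\nu=1$ in the frame $(1,x,\dots,x^{N-1})$. Our second main
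result is the following.

\begin{thm}\label{thm:ex}
For almost every $Q$ near $Q^\circ$ there is $c$ such that \eqref{eq:ex} has a
unique Stokes segment, of type II and index $1$, and such that
$\langle\gamma_0,\gamma\rangle=1$ for some cycle $\gamma$. Hence every polynomial
of degree $N$ with constant term $1$ occurs as $\mathcal P$ in Theorem
\ref{thm:mut}.
\end{thm}

\begin{proof}
Let $\gamma_{\rm v}$ be the vanishing cycle of the node. It does not separate the
compact curve, because the nodal curve is irreducible. So it has intersection
number $1$ with some cycle. Choose $c$ so that $\oint_{\gamma_{\rm v}}\lambda$ is
real.

{\em Step 1: the local model.} Replace $(z,x)$ by
$(\epsilon^{N-1}z,\epsilon x)$. On a fixed disc $|z|\le R$ and as $Q\to Q^\circ$,
the curve and a real multiple of $\lambda$ converge to
\[
z=\frac{x^N}{x-1},\qquad\lambda=\ii\,x\,\frac{dz}{z}.
\]
The cycle $\gamma_{\rm v}$ becomes a loop around $x=1$. There is one turning
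point $a$, which is simple and positive, with $x_a=N/(N-1)$. We have
$\Im\lambda=dH$, where $H=(N-1)\Re x-\log|x-1|$. Let $\cZ$ be the set of
non-diagonal pairs with $H(p)=H(q)$. It is invariant along trajectories. We
claim that
\begin{equation}\label{eq:claim}
\Re(z\lambda_{pq}/dz)\ne0\quad\text{on }\cZ .
\end{equation}

Otherwise there are points $x_1$ and $x_2=x_1+t$, with $t>0$, having the same $z$
and the same $H$. Then
\[
(N-1)t=\log\frac{|x_2-1|}{|x_1-1|}<\frac{t}{|x_1-1|},
\]
so $|x_1-1|<1/(N-1)$. By symmetry we may assume $\Im x_1\ge0$. Put
$\zeta=N\log x-\log(x-1)$, so that $\zeta'=(N-1)(x-x_a)/(x(x-1))$.

Suppose that $\Im x_1>0$. Then $0<\arg x_2<\arg x_1<\pi/N$ and
$0<\arg(x_2-1)<\arg(x_1-1)<\pi$. So $|\Im(\zeta(x_1)-\zeta(x_2))|<\pi$, and hence
$\zeta(x_1)=\zeta(x_2)$. But $\zeta$ is injective on the upper half plane. Indeed,
$g=\log((x-1)/x)$ maps this half plane onto a strip, which is convex, and
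$d\zeta/dg=(N-1)(x-x_a)$ has positive imaginary part.

Suppose that $\Im x_1=0$. Then $x_2>1$, so $z>0$, and so $x_1>1$. Since
$\int_{x_1}^{x_2}\zeta'dx=0$, we get
$H(x_2)-H(x_1)=\int_{x_1}^{x_2}(x-x_a)\zeta'dx>0$. This contradiction proves
\eqref{eq:claim}.

By \eqref{eq:claim}, $|z|$ is strictly monotone along trajectories in $\cZ$. So
each pair of $\cZ$ over $|z|\le a$ can be followed in $\cZ$ down to $s$. Up to
order, it lies on one of the $N-1$ Stokes curves from $s$. These consist of the
complex conjugate pairs over the real axis. One of them gives a segment
$\ell_0=[0,a]$. Its sheets $i,j$ reach $x=0$ with arguments $\pm\pi/N$, so they
are adjacent, and their union is homologous to $\pm\gamma_{\rm v}$. It also
follows that
\begin{equation}\label{eq:third}
\text{over $\ell_0\setminus\{s\}$, no third sheet has the same $H$ as $i$ and $j$.}
\end{equation}

{\em Step 2: trees inside the disc.} Fix a large $R$, and let $Q$ be close to
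$Q^\circ$. Over $|z|\le R$ the curve is an annulus with real period, so
$\Im\lambda$ still has a primitive $H$. Statement \eqref{eq:claim} persists. Away
from $(\hat s,\hat s)$ and $(\hat a,\hat a)$ this follows from compactness. Near
these pairs $S_{pq}$ is real on $\cZ$, so it suffices that the ratio
$S_{pq}/(z\lambda_{pq}/dz)$ is not imaginary. Near $s$ the ratio is close to $N$.
Near $a$ it is asymptotic to $2(z-a)/3a$, whose argument on $\cZ$ is close to
$\pi$ or $\pm\pi/3$.

So the inward Stokes curve from $a$ still reaches $s$ and gives a segment
$\ell_0$. Its index is $1$ after changing the sign of $c$ if necessary. Statement
\eqref{eq:third} persists too. This follows from compactness away from $s$, and
near $s$ from the fact that no three vertices of a regular polygon are collinear.

Call a pair of $\cZ$ {\em outward\/} if the quantity in \eqref{eq:claim} is
positive. This property is preserved by compositions and along trajectories in
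$\cZ$. Every Stokes curve from $s$ or $a$ is outward, except $(j,i)$ over
$\ell_0$. By \eqref{eq:third}, this one cannot be joined to another tree. Hence
each non-diagonal end of a $(0,0)$-tree contained in the disc is outward or is
$(j,i)$ over $\ell_0$. Two such trees can have opposite ends only if these are
$(i,j)$ and $(j,i)$ over $\ell_0$.

{\em Step 3: generic periods.} We return to the original coordinates. Let
$\gamma\in H_1(\hS;\mathbb Z)$ not be proportional to $\gamma_{\rm v}$. The ratio
$\oint_\gamma\lambda/\oint_{\gamma_{\rm v}}\lambda$ is locally a holomorphic
function of $Q$. Suppose that it is a real constant $t$. The derivative of
$x\,dz/z$ in the direction $\dot Q$ is $\dot Q\,dz/\partial_x(x^N-zQ)$. For
$\deg\dot Q\le N-2$ these are all the forms on the compact curve with at most
simple poles at infinity. Together with their conjugates they span
$H^1(\hS;\mathbb C)$. So the real class $\gamma-t\gamma_{\rm v}$ vanishes, a
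contradiction. Therefore, for almost every $Q$, each integral class with real
period is proportional to $\gamma_{\rm v}$.

{\em Step 4: localization.} We construct a closed real form $\tilde\alpha$ on
$\hS$ with zero period on $\gamma_{\rm v}$, such that
$\tilde\alpha_q-\tilde\alpha_p$ is nonnegative along all trajectories and
positive over $|z|>R|\epsilon|^{N-1}$. Here $R$ is independent of $Q$.

Consider the annulus $R_0|\epsilon|^{N-1}\le|z|\le r_1$, with $R_0$ large and
$r_1$ small. There the values of $x\,z^{-1/(N-1)}$ are close to $0$ and to the
$(N-1)$st roots of unity. So the curve has two components over it, of degrees $1$
and $N-1$. The periods of $\lambda$ on them are $Z_0$ and $-Z_0$, where
$Z_0=O(\epsilon)$ is real.

The part of $\hS$ over $|z|\ge r_1/2$ is connected and varies smoothly with $Q$.
So it carries a closed real form $\sigma$, bounded uniformly in $Q$, which
vanishes over fixed neighborhoods of infinity and of the turning points in that
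region, and which equals $d\arg z/2\pi$ and $-d\arg z/(2\pi(N-1))$ on the two
components. Extend $\sigma$ over the annulus by these formulas, and put
$\alpha=\Re\lambda-Z_0\sigma$. Along trajectories, the contribution of
$Z_0\sigma$ is $O(R_0^{-1/(N-1)})\,dt$ on the annulus and $O(\epsilon)\,dt$ outside
it. Hence $\alpha_q-\alpha_p\ge dt/2$.

Over the annulus, $\alpha=df$ with $f=O(|z|^{1/(N-1)})$. By Cauchy's estimates,
the derivative $dx_{pq}/dt$ in Lemma \ref{lem:mono} is close to $1/(N-1)$. So that
lemma applies with a constant independent of $Q$. Replacing $df$ by $d\tilde f$
and extending by zero over the inner disc gives $\tilde\alpha$, with
$R=\Lambda R_0$.

Now let $T,T'$ be $(0,0)$-trees with opposite non-diagonal ends. The period of
the closed curve $c(T)+c(T')$ is the sum of the masses, so it is real. By Step 3,
the integral of $\tilde\alpha$ over this curve vanishes. Thus both trees lie over
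$|z|\le R|\epsilon|^{N-1}$. By Step 2, $\ell_0$ is the unique Stokes segment.
\end{proof}

\end{document}
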